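\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\Lg}{\mathbf{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ubd}{\overline{\dim}_{\mathrm{B}}\,}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}

\title{The expected formula for inhomogeneous self-similar sets\\ with arbitrary overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baker, Fraser and M\'ath\'e showed that overlaps can push the upper box dimension of an inhomogeneous self-similar set above that of both the homogeneous attractor and the condensation set. They conjectured that this never happens on the line. We prove their conjecture. We reach the same conclusion in $\R^d$, again with no separation assumption, when the linear parts are strongly irreducible and the maps have no common fixed point, and also when the homogeneous attractor spans $\R^d$ and has dimension less than $1$.

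There are two ingredients. First, we extend the recent solution of the exact overlaps conjecture to irreducible self-similar measures in $\R^d$ with arbitrary rotations. Second, we show that the growth rate of a semigroup of similarities is approached by entropies of random walks on it. In particular, the dimension of every self-similar set on the line is the minimum of $1$ and its modified similarity dimension.
\end{abstract}

\section{Inhomogeneous attractors and the expected formula}

Let $\{S_i\}_{i\in\mathcal I}$ be an iterated function system (IFS) of finitely many contracting similarities of $\R^d$, and let $C\subset\R^d$ be compact. Following Barnsley and Demko \cite{BD}, the \emph{inhomogeneous self-similar set} with condensation $C$ is the non-empty compact solution of
\[
F_C=C\cup\bigcup_{i\in\mathcal I}S_i(F_C).
\]
The usual self-similar set is $F_\emptyset$. Its Hausdorff and box dimensions agree, and we write $\dim F_\emptyset$ for both. The basic problem is to decide when the upper box dimension obeys the `expected formula'
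\begin{equation}\label{expected}
\ubd F_C=\max\{\dim F_\emptyset,\ \ubd C\}.
\end{equation}
Olsen and Snigireva \cite{OS} proved \eqref{expected} under a strong separation condition. Fraser \cite{Fr} proved it whenever $\dim F_\emptyset$ equals the similarity dimension; see \cite{Bu,Wu} for non-linear versions of the problem. Baker, Fraser and M\'ath\'e \cite{BFM} treated systems with the weak separation property, and found two kinds of counterexample in general. In the first, the linear parts preserve a line in the plane. In the second, $d\ge3$ and the maps share a fixed point. They conjectured that \eqref{expected} always holds when $d=1$.

Fraser's result allows progress on homogeneous sets to be transferred to this problem. Hochman \cite{H1,H2} computed the dimension of exponentially separated self-similar measures on the line and, under irreducibility, in $\R^d$. Recently OpenAI \cite{OAI} and Kittle and Kogler \cite{KK} proved the exact overlaps conjecture, expressing the dimension of every self-similar measure on the line through its random walk entropy. Supplementary material to \cite{KK} extends this to $\R^d$ when the rotations generate a virtually solvable group, leaving general rotations open. Rapaport \cite{Ra} treats diagonal self-affine sets. On the line, these results give \eqref{expected} for systems \emph{without} exact overlaps. When there are exact overlaps, the available upper bound for $\ubd F_C$ involves the number of distinct compositions, and it is not clear that any random walk has enough entropy to match it.

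In this paper we overcome both difficulties. Section~\ref{results} contains the main theorem and its corollaries, among them the conjecture of \cite{BFM}. In Section~\ref{measures} we prove the entropy formula for arbitrary rotation groups, and in Section~\ref{growth} we construct random walks with the required entropy. Section~\ref{last} describes the one irreducible case which we do not settle.

\subsection{The semigroup and the modified similarity dimension}

For a similarity $g$ write $g(x)=A_gx+g(0)$ and $A_g=c_gO_g$, where $c_g>0$ and $O_g$ is orthogonal. Let $\Sg$ be the set of all compositions of the $S_i$, including the identity. Words which define the same map give a single element of $\Sg$. Put
\[
s^*=\inf\Big\{t>0:\sum_{g\in\Sg}c_g^t<\infty\Big\}.
\]
This is the growth exponent of the number of distinct maps of a given size, called the \emph{modified similarity dimension} in \cite{BFM}. It equals the similarity dimension if there are no exact overlaps. By \cite[Section 5]{BFM},
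\begin{equation}\label{bounds}
\max\{\dim F_\emptyset,\ \ubd C\}\ \le\ \ubd F_C\ \le\ \max\{s^*,\ \ubd C\}.
\end{equation}
To recall the proof, let $t$ exceed the right hand side. The set $F_C$ is covered by the sets $g(C)$ with $c_g>\delta$ and the sets $g(F_C)$ with $\delta\min_ic_{S_i}<c_g\le\delta$. Each of these needs $O((c_g/\delta)^t)$ balls of radius $\delta$, and we sum over $g\in\Sg$. In particular, $\dim F_\emptyset\le s^*$.

\subsection{Notational remark}

Logarithms are to base $2$. We write $A\lesssim B$ if $A\le KB$ for a constant $K$, and $A\asymp B$ if also $B\lesssim A$. Shannon entropy and mutual information are denoted by $H$ and $I$. A set \emph{spans} $\R^d$ if it lies in no proper affine subspace.

\section{The expected formula without separation}\label{results}

Let $G$ be the closed group generated by the orthogonal parts of the $S_i$, and let $G^0$ be its identity component. Let $m\in\{1,\dots,d\}$ be the least dimension of a non-zero linear subspace which is invariant under $G^0$ (if $G$ is infinite) or under $G$ (if $G$ is finite). Thus $m=d$ if $G$ is finite and irreducible. Also $m=d$ if $G$ is \emph{strongly irreducible}, that is, if it preserves no finite union of proper non-zero subspaces.

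\begin{thm}\label{main}
Suppose that $F_\emptyset$ spans $\R^d$. Then
\[
\dim F_\emptyset\ \ge\ \min\{m,s^*\}.
\]
Consequently, if $m=d$ or $\dim F_\emptyset<m$, then $\dim F_\emptyset=\min\{d,s^*\}$ and
\[
\ubd F_C=\max\{\dim F_\emptyset,\ \ubd C\}
\]
for every compact $C\subset\R^d$.
\end{thm}

This follows from two results on random walks. Let $\nu$ be a finitely supported probability measure on the contracting similarities of $\R^d$, and let $\mu=\sum_g\nu(g)\,g\mu$ be its self-similar measure, which is exact dimensional by \cite{FH}. Put
\[
h_\nu=\lim_{n\to\infty}\frac{H(\nu^{*n})}{n},\qquad \chi_\nu=-\sum_g\nu(g)\log c_g .
\]
Let $m_\nu$ be the least dimension of a non-zero linear subspace invariant under all $A_g$ with $g\in\supp\nu$. Call $\nu$ \emph{non-degenerate} if no proper affine subspace is invariant under $\supp\nu$.

\begin{thm}\label{thmmeasure}
If $\nu$ is non-degenerate, then $\dim\mu\ge\min\{m_\nu,h_\nu/\chi_\nu\}$. In particular, if the maps in $\supp\nu$ have no common fixed point and their linear parts act irreducibly, then
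\[
\dim\mu=\min\{d,\ h_\nu/\chi_\nu\}.
\]
\end{thm}

The new case is that of rotation groups which are not virtually solvable. We prove the theorem in all cases, since the known ones need little extra space.

\begin{thm}\label{thmgrowth}
Suppose that $F_\emptyset$ spans $\R^d$, and let $t<s^*$. There is a non-degenerate finitely supported probability measure $\nu$ on $\Sg\setminus\{\mathrm{id}\}$ with $m_\nu\ge m$ and $h_\nu/\chi_\nu>t$.
\end{thm}

The proofs are deferred to Sections~\ref{measures} and~\ref{growth}.

\begin{proof}[Proof of Theorem~\ref{main}]
For $t<s^*$, take $\nu$ from Theorem~\ref{thmgrowth}. Its self-similar measure is carried by $F_\emptyset$, so Theorem~\ref{thmmeasure} gives $\dim F_\emptyset\ge\min\{m,t\}$. This proves the first claim. Under either additional hypothesis it follows that $\dim F_\emptyset$ equals $s^*$ or $d$. In the first case \eqref{expected} follows from \eqref{bounds}, and in the second it is trivial.
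\end{proof}

\subsection{Corollaries of Theorem~\ref{main}}

We begin with the conjecture of Baker, Fraser and M\'ath\'e.

\begin{cor}\label{line}
For every IFS of similarities of $\R$ we have $\dim F_\emptyset=\min\{1,s^*\}$, and \eqref{expected} holds for every compact $C\subset\R$.
\end{cor}
\begin{proof}
If $F_\emptyset$ is not a point, apply Theorem~\ref{main}. Otherwise the maps commute, so $\Sg$ has polynomial growth, $s^*=0$, and \eqref{bounds} applies.
\end{proof}

\begin{cor}\label{irred}
Suppose that $G$ is irreducible and $F_\emptyset$ is not a point. Each of the following conditions implies that $\dim F_\emptyset=\min\{d,s^*\}$ and that \eqref{expected} holds for every compact $C$:
\begin{itemize}
\item $G$ is strongly irreducible or finite;
\item $d$ is prime, for example $d=2$ or $d=3$;
\item there are no exact overlaps.
\end{itemize}
\end{cor}
\begin{proof}
The direction of the affine hull of $F_\emptyset$ is $G$-invariant, so $F_\emptyset$ spans $\R^d$. In the first case $m=d$. For the second we may assume that $G$ is infinite. Since $G^0$ is normal, $\R^d$ is a direct sum of $G$-translates of a $G^0$-invariant subspace of dimension $m$, so $m$ divides $d$. If $m=1$ then $G^0$ acts trivially, which is impossible. Hence $m=d$. In the third case apply Theorem~\ref{thmmeasure} with $\nu(S_i)=c_{S_i}^{s^*}$, for which $h_\nu/\chi_\nu=s^*$, and then use \eqref{bounds}.
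\end{proof}

\begin{cor}\label{plane}
If \eqref{expected} fails in $\R^2$, then the linear parts have a common invariant line and $1\le\dim F_\emptyset<2$.
\end{cor}
\begin{proof}
If $F_\emptyset$ is a point then $\Sg$ generates a virtually abelian group, so $s^*=0$ and \eqref{expected} holds. Hence Corollary~\ref{irred} supplies the invariant line. Clearly $\dim F_\emptyset<2$. If $\dim F_\emptyset<1$ we claim that $\dim F_\emptyset=s^*$, which would give \eqref{expected}. When $F_\emptyset$ spans the plane this is Theorem~\ref{main}. Otherwise, restriction to the line containing $F_\emptyset$ is at most two-to-one on $\Sg$, so it preserves $s^*$, and Corollary~\ref{line} applies.
\end{proof}

\begin{remark}
The examples in \cite{BFM} show that both hypotheses of Theorem~\ref{main} are needed. Those of \cite[Section 3]{BFM} have $m=d\ge3$, but $F_\emptyset$ is a point. In \cite[Section 2]{BFM} there are planar counterexamples with $m=1$ in which $F_\emptyset$ spans the plane and has dimension arbitrarily close to $1$. There are also planar counterexamples with $\dim F_\emptyset=1$, so the lower bound in Corollary~\ref{plane} is attained.
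\end{remark}

\section{Self-similar measures with arbitrary rotations}\label{measures}

In this section we prove Theorem~\ref{thmmeasure}. Constants may depend on $\nu$. We write $\alpha=\dim\mu$ and $\chi=\chi_\nu$, and $X$ is a random vector of law $\mu$, independent of all other basic variables.

Let $g$ have law $\nu^{*n}$. The point $gX$ tells us almost nothing about $g$ beyond its position at scale $2^{-\chi n}$. We show that, if $\alpha<d$, this prevents $g$ from having a linear amount of entropy at finer scales.

Sections~\ref{pairs}--\ref{abelian} adapt existing ideas. Averaged entropy and decompositions into two-point measures are used by Varj\'u \cite{V2}. The quantity $p_\ell$ and the principle that it forces a gain of entropy come from \cite{OAI}; see the account in \cite{Ra}. The use of small sumsets in Section~\ref{abelian} is a key idea of \cite{OAI,KK}. Conditioning on linear parts goes back to \cite{GSSY}, and Lemma~\ref{uniform} is a relative of uniform entropy dimension \cite{H1}. The new argument is in Section~\ref{nonabelian}.

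\subsection{Entropy and pairs}\label{pairs}

In $\R^q$, let $\D_\ell$ ($\ell\in\Z$) be the partition into dyadic cubes of side $2^{-\ell}$, translated by $\sum_{j>\ell}2^{-j}\xi_j$, where the $\xi_j$ are independent and uniform in $\{0,1\}^q$. These partitions are nested, and each is uniformly translated. Grids in different spaces are independent, and all entropies and informations are conditional on the grids. For a bounded random vector $V$ put $H_\ell(V)=H(\D_\ell(V))$. We use the following standard facts.

\begin{itemize}
\item[(E1)] For $a\le b$, both $H_b(V)$ and $H_b(V)-H_a(V)=H(\D_b(V)\mid\D_a(V))$ are translation invariant and concave in the law of $V$. Hence neither decreases when an independent vector is added to $V$.
\item[(E2)] If $|V-V'|\le\eps2^{-\ell}$ with $\eps\le1$, then $|H_\ell(V)-H_\ell(V')|\lesssim\sqrt\eps$, because the two cells are neighbours and differ with probability $O(\eps)$. If $g$ is a fixed similarity with $c_g\asymp2^{-j}$, then $H_{\ell+j}(gV)=H_\ell(V)+O(1)$.
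\item[(E3)] Let $U$ be uniform on the unit cube. Then $H_\ell(V)-q\ell$ is the differential entropy of $V+2^{-\ell}U$, and so
\[
H_\ell(X+V)-H_\ell(X)=I(V;X+V+2^{-\ell}U)\le I(V;X+V).
\]
By the chain rule and data processing, the left side is subadditive under independent sums of vectors $V$.
\item[(E4)] If $V'$ is an independent copy of $V$, then
\[
H_\ell(V)\ge\E\big[-\log\Pp(|V'-V|\le\sqrt q\,2^{-\ell}\mid V)\big].
\]
\end{itemize}

An \emph{$\ell$-pair} is a measure $\frac12(\delta_x+\delta_y)$ with $2^{-\ell}\le|x-y|<2^{1-\ell}$. For finitely supported $V$, let $p_\ell(V)$ be the largest total mass of a non-negative combination of $\ell$-pairs which is dominated by the law of $V$.

\begin{lma}\label{pairlemma}
There is $K_0=K_0(q)\ge3$ such that, with $\phi(p)=p\log(K_0/p)$, every finitely supported $V$ in $\R^q$ and every $b\in\Z$ satisfy
\[
\sum_\ell p_\ell(V)\lesssim H(V)\le\sum_\ell\phi(p_\ell(V)),\qquad H_b(V)\le\sum_{\ell\le b}\phi(p_\ell(V))+O(1).
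\]
\end{lma}
\begin{proof}
For a large constant $K$, every $\ell$-pair has $H_{\ell+K}-H_{\ell-K}\ge1/2$. By (E1), $H_{\ell+K}(V)-H_{\ell-K}(V)\ge p_\ell(V)/2$. Summing over $\ell$ gives the first inequality.

Take an optimal combination of $\ell$-pairs, and let $E_\ell$ be the set of atoms whose mass it exhausts. Then $\Pp(V\in E_\ell)\le p_\ell(V)$. By optimality, any two atoms forming an $\ell$-pair include a point of $E_\ell$. Using a periodic colouring of small cubes, colour $\R^q$ with $O(1)$ colours so that the points of every $\ell$-pair get different colours. Let $Z_\ell$ be the colour of $V$ if $V\in E_\ell$, and a blank symbol otherwise. Since $\phi$ increases on $[0,1]$, we have $H(Z_\ell)\le\phi(p_\ell(V))$ for suitable $K_0$. Atoms forming an $\ell$-pair have different values of $Z_\ell$. Thus $(Z_\ell)_\ell$ determines $V$, and $(Z_\ell)_{\ell\le b}$ determines it to within $2^{-b}$.
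\end{proof}

\subsection{Three estimates for the self-similar measure}

Exact dimensionality gives $H_\ell(X)/\ell\to\alpha$. The next two lemmas hold for every $\nu$.

\begin{lma}\label{uniform}
For all integers $a\le b$ we have $H_b(X)-H_a(X)\le\alpha(b-a)+O(1)$.
\end{lma}
\begin{proof}
For $j\ge0$, the measure $\mu$ is a mixture of measures $g\mu$ with $c_g\asymp2^{-j}$. By (E1) and (E2),
\[
H_{b+j}(X)-H_{a+j}(X)\ge H_b(X)-H_a(X)-O(1).
\]
Average over $j=i(b-a)$ with $0\le i<k$, and let $k\to\infty$.
\end{proof}

We regard affine maps of $\R^d$ as $d\times(d+1)$ matrices, and hence as points of $\R^{d(d+1)}$ with the Euclidean norm $\|\cdot\|$. For the rest of this section, $g$ has law $\nu^{*n}$ with $n$ large, and
\[
a_0=\lfloor\chi n\rfloor,\qquad\Delta=h_\nu-\alpha\chi.
\]

\begin{lma}\label{budget}
We have $H(g\mid\D_{a_0}(g))=\Delta n+o(n)$, and in particular $\Delta\ge0$. If $\sigma$ is independent of $g$ and its law is a mixture of the $\nu^{*j}$ with $0\le j\le\sqrt n$, then
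\[
I(g;\,g\sigma X\mid\D_{a_0}(g),\sigma)=o(n).
\]
\end{lma}
\begin{proof}
The vector $Y=g\sigma X$ has law $\mu$, and $g$ is within $O(c_g)$ of the constant map with value $Y$. The integer $j=\lfloor-\log c_g\rfloor$ has entropy $O(\log n)$, and $\E|j-a_0|=o(n)$. Given $j$, each of $\D_{a_0}(g)$ and $\D_{a_0}(Y)$ leaves $2^{O(1+|j-a_0|)}$ possibilities for the other. Therefore
\[
H_{a_0}(g)=\alpha\chi n+o(n),\qquad I(\D_{a_0}(g);Y\mid\sigma)=\alpha\chi n+o(n).
\]
This gives the first claim. By (E2) and Lemma~\ref{uniform},
\[
I(g;Y\mid\sigma)\le\lim_{\ell\to\infty}I(g,\sigma;\D_\ell(Y))\le\alpha\,\E[-\log c_{g\sigma}]+O(1)=\alpha\chi n+o(n).
\]
The second claim now follows from the chain rule.
\end{proof}

We must prove that $\Delta=0$ when $\nu$ is non-degenerate and $\alpha<m_\nu$. It is enough to do so when the linear parts are irreducible. Indeed, split $\R^d$ into orthogonal irreducible subspaces. On each of them $g$ induces a similarity $g^{(j)}$ with the same ratio, depending linearly on $g$. The induced walks are non-degenerate, and their self-similar measures are projections of $\mu$, so have dimension less than $m_\nu$. The irreducible case and Lemma~\ref{budget} then give
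\[
H(g\mid\D_{a_0}(g))\le\sum_jH\big(g^{(j)}\mid\D_{a_0}(g^{(j)})\big)+O(1)=o(n).
\]
\emph{From now on $\nu$ is non-degenerate, its linear parts are irreducible, and $\alpha<d$.}

Let $f$ be an independent map of law $\frac1d\sum_{j=0}^{d-1}\nu^{*j}$, and put $B=A_f^{-1}$. For $u\ne0$ the possible values of $Bu$ span $\R^d$ linearly, because the spans obtained from words of length at most $j$ grow strictly until they are invariant. By compactness,
\begin{equation}\label{cov}
\E\langle Bu,\xi\rangle^2\gtrsim|u|^2|\xi|^2\qquad(u,\xi\in\R^d).
\end{equation}
Define
\[
J_\ell(V)=\E_B\big[H_\ell(X+BV)-H_\ell(X)\big],
\]
where the entropy is computed with $B$ held fixed. By (E3), $J_\ell$ is subadditive.

\begin{lma}\label{gain}
For every finitely supported $V$ in $\R^d$ and every $b\in\Z$,
\[
J_b(V)\gtrsim\sum_{\ell\le b}p_\ell(V).
\]
\end{lma}
\begin{proof}
First let $W=\epsilon u$, where $\epsilon$ is uniform in $\{0,1\}$ and $2^{-\ell}\le|u|<2^{1-\ell}$. Form $V^*=\sum_{i=1}^{4^j}\epsilon_iB_iu$ from independent copies, and hold the $B_i$ fixed when computing entropies. The variance of $V^*$ is $O(4^{j-\ell})$, so $H_{\ell-j}(V^*)=O(1)$.

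Let $\epsilon_i'$ be further independent copies. The vectors $(\epsilon_i-\epsilon_i')2^\ell B_iu$ are independent, symmetric and bounded. By \eqref{cov}, their characteristic functions have modulus at most $e^{-\kappa|\xi|^2}$ on a fixed ball about $0$, for some constant $\kappa>0$. Esseen's concentration inequality \cite{Es} bounds the probability that their sum has length at most $\sqrt d$ by
\[
O\Big(\int_{\R^d} e^{-\kappa4^j|\xi|^2}\,d\xi\Big)=O(2^{-dj}).
\]
By (E4) and Jensen's inequality, $\E H_\ell(V^*)\ge dj-O(1)$. Now (E1) and Lemma~\ref{uniform} give
\[
\E H_\ell(X+V^*)\ge H_{\ell-j}(X)+\E\big[H_\ell(V^*)-H_{\ell-j}(V^*)\big]\ge H_\ell(X)+(d-\alpha)j-O(1).
\]
Fix $j$ so that the gain is at least $1$. Then $J_\ell(W)\ge4^{-j}$ by (E3). By (E2) there is a constant $K$ with $J_{\ell-K}(W)\le4^{-j}/2$.

By (E1), the functional $J_\ell-J_{\ell-K}$ is non-negative, concave and translation invariant. Hence $J_\ell(V)-J_{\ell-K}(V)\gtrsim p_\ell(V)$. The sum of the left side over $\ell\le b$ is at most $KJ_b(V)$.
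\end{proof}

For the rest of the section, $G$ is the closed group generated by the orthogonal parts of $\supp\nu$. We suppose that $\Delta>0$ and seek a contradiction.

\subsection{Proof of Theorem~\ref{thmmeasure} when $G^0$ is abelian}\label{abelian}

The linear parts generate a virtually abelian group, which has polynomial growth. Take $n$ divisible by a fixed large integer $b$. Split the $n$ factors of $g$ into blocks of length $b$, and let $\tau$ list the linear parts of the blocks. Then $H(\tau)=O(nb^{-1}\log b)$, and we choose $b$ so that this is at most $\Delta n/2$. Put $Z=(\tau,\D_{a_0}(g))$. By Lemma~\ref{budget},
\begin{equation}\label{hidden}
H(g\mid Z)\ge\Delta n/2-o(n).
\end{equation}
Let $V$ have the conditional law of $A_g^{-1}g(0)$ given $Z$. Given $Z$ and $f$, knowing $g$ is equivalent to knowing $V$, and knowing $gfX$ is equivalent to knowing $X+BV$. Lemma~\ref{gain}, (E3) and Lemma~\ref{budget} give
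\begin{equation}\label{fewpairs}
\E\sum_\ell p_\ell(V)\lesssim I(g;gfX\mid Z,f)\le I(g;gfX\mid\D_{a_0}(g),f)=o(n).
\end{equation}
The middle inequality holds because $\tau$ and $gfX$ are independent given $(g,f)$.

For each value of $Z$, the vector $V$ is a sum of $n/b$ terms, each lying in a fixed set of size at most $|\supp\nu|^b$. A sum $V^*$ of $k$ independent copies of $V$ is determined by how often each element of each set is used. Thus $H(V^*)\lesssim n\log(k+1)$, with a constant depending on $b$. Also $p_\ell(V^*)\ge1-(1-p_\ell(V))^k$, since convolving an $\ell$-pair with any law gives a mixture of $\ell$-pairs. By Lemma~\ref{pairlemma},
\[
\#\{\ell:p_\ell(V)\ge1/k\}\lesssim n\log(k+1).
\]
Group the small values of $p_\ell(V)$ dyadically and use Lemma~\ref{pairlemma} again. For each $i\ge1$ we obtain
\[
H(V)\le\log(2^iK_0)\sum_\ell p_\ell(V)+O\Big(n\sum_{j\ge i}j^22^{-j}\Big).
\]
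Fix $i$ so that the last term is at most $\Delta n/4$. Averaging over $Z$ and using \eqref{fewpairs} contradicts \eqref{hidden}.\qed

\subsection{Proof of Theorem~\ref{thmmeasure} when $G^0$ is not abelian}\label{nonabelian}

The preceding sumset bound is now unavailable, and the entropy of $g$ might be spread over many scales at which $p_\ell(g)$ is tiny. We will add up independently rotated copies of a small piece of $g$. This concentrates the entropy enough for Lemma~\ref{gain} to detect a fixed proportion of it.

We use the following result of Varj\'u \cite[Corollary 7]{V1}. Let $\lambda$ be a probability measure on a compact Lie group with semisimple identity component. Suppose that its support contains the identity and generates a dense subgroup, and put $\mathcal P\varphi(x)=\int\varphi(y^{-1}x)\,d\lambda(y)$. Then there is $\kappa>0$ such that
\[
\|\mathcal P\varphi\|_2\le1-\kappa\log^{-2}(\|\varphi\|_{\mathrm{Lip}}+2)
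\]
for all Lipschitz $\varphi$ with $\|\varphi\|_2=1$ and $\int\varphi=0$. It follows that, for small $r$,
\begin{equation}\label{equi}
\Big\|\mathcal P^L\varphi-\int\varphi\Big\|_\infty\le r\qquad\text{if }\|\varphi\|_{\mathrm{Lip}}\lesssim1/r\text{ and }L\ge\log^4(1/r).
\end{equation}
Indeed, $\mathcal P$ does not increase Lipschitz norms, so for any fixed $K$ the $L^2$ norm of the difference falls below $r^K$ within $O(\log^3(1/r))$ steps. For large $K$ the Lipschitz bound turns this into \eqref{equi}.

\begin{lma}\label{spread}
There is $\kappa>0$ such that the following holds for all small $\delta>0$ and all $L\ge\log^4(1/\delta)$. Let $\psi$ be a product of $2L$ independent maps of law $\frac12(\delta_{\mathrm{id}}+\nu)$. For every affine map $M$ with $\|M\|\ge1$ and every $z\in\R^d$,
\[
\Pp\big(|O_\psi^{-1}M(\psi(0))-z|\le\delta\big)\le\delta^\kappa.
\]
\end{lma}
\begin{proof}
We may assume that $\|M\|=1$. We first recall why
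\begin{equation}\label{decay}
\omega(r):=\sup_{\|M\|=1}\Pp(|M(X)|\le r)\lesssim r^{\kappa_1}
\end{equation}
for some $\kappa_1>0$. Since $\supp\mu$ spans $\R^d$, compactness gives $j\ge1$ and $\eta\in(0,1)$ with the following properties. For each $M$ of norm $1$, some $\sigma\in\supp\nu^{*j}$ has $|M\circ\sigma|>\eta$ on $\supp\mu$. Moreover, every $\sigma\in\supp\nu^{*j}$ has $\|M\circ\sigma\|\ge\eta$ and $\nu^{*j}(\sigma)\ge\eta$. Hence $\omega(r)\le(1-\eta)\omega(r/\eta)$ for $r\le\eta$, which proves \eqref{decay}.

Let $T$ be the identity component of the centre of $G^0$, and let $G'=[G^0,G^0]$. Both are normal in $G$. The group $G'$ is connected, non-trivial and perfect, and $G/T$ has semisimple identity component. By irreducibility, $G'$ fixes no non-zero vector. Put
\[
Q(u)=\int_T(tu)(tu)^{\top}dt.
\]
For $O\in G$, the matrix $Q(Ou)=OQ(u)O^{-1}$ depends only on $u$ and the class of $O$ in $G/T$.

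If $u\ne0$, then $Q(u)$ does not commute with $G'$. Otherwise its range, the linear span of $Tu$, would be $G'$-invariant. Each $O\in G'$ would then agree on $u$ with a linear combination of elements of $T$. As $T$ is central in $G^0$, this gives $OO'u=O'Ou$ for all $O,O'\in G'$. So the perfect group $G'$ would fix $u$.

By compactness, for each unit vector $u$ there is a unit element $\xi$ of the Lie algebra of $G'$ with $\|[\xi,Q(u)]\|\gtrsim1$. The curves $t\mapsto Q(Oe^{t\xi}u)$ have speed bounded below and acceleration bounded above. On a fixed short interval they therefore spend time $O(r)$ in any ball of radius $r$. Averaging over $O$ shows that the set of $O\in G$ for which $Q(Ou)$ lies in a given such ball has Haar measure $O(r)$.

Write $\psi=\psi_1\psi_2$, with $L$ factors in each half. If $|Ou-z|\le r\le1$, then $\|Q(Ou)-Q(z)\|\lesssim r$. Applying \eqref{equi} on $G/T$ to a bump function for the latter condition gives
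\begin{equation}\label{rot}
\Pp(|O_{\psi_2}^{-1}u-z|\le r)\lesssim r\qquad(|u|=1,\ z\in\R^d,\ r\ge\delta).
\end{equation}
Now $c_{\psi_1}\le\delta$ outside an event of probability at most $\delta$. In that case $\psi(0)$ and $\psi_1X$ are both within $O(\delta)$ of $\psi_1(0)$. Since $\psi_1X$ has law $\mu$, \eqref{decay} shows that $u=O_{\psi_1}^{-1}M(\psi_1(0))$ has length at least $\sqrt\delta$ outside a further event of probability $O(\delta^{\kappa_1/2})$. For the remaining $\psi_1$, the event in the statement implies $|O_{\psi_2}^{-1}u-z|\lesssim\delta$. This has conditional probability $O(\sqrt\delta)$ by \eqref{rot}.
\end{proof}

Put $q=d(d+1)$ and $w=\lceil\log n\rceil$. We divide the scales into windows of length $w$, and first show that only polynomially many windows matter.

\begin{lma}\label{windows}
There are an integer $R\ge1$, independent of $n$, and a set $\mathcal A\subset\{a_0,a_0+w,a_0+2w,\dots\}$ with $|\mathcal A|\le n^R$ such that
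\[
\sum_{a\in\mathcal A}\big(H_{a+w}(g)-H_a(g)\big)\ge\Delta n-o(n).
\]
\end{lma}
\begin{proof}
Let $\mathcal T=\{\ell:p_\ell(g)>0\}$. Select $k\ge|\mathcal T|/3$ elements of $\mathcal T$ which are congruent modulo $3$, and for each take a difference of two atoms of $g$ at that scale. The lengths of these vectors decrease by factors of at least $4$, so their $2^k$ subset sums are distinct. Let $D=q|\supp\nu|$. Each coordinate of a subset sum is an integer polynomial in the $D$ coordinates of the maps in $\supp\nu$, of degree at most $n$ and with coefficients bounded by $k2^{O(n)}$. Counting polynomials gives $k\lesssim n^D(n+\log k)$. Hence $|\mathcal T|\lesssim n^{D+1}$.

Suppose that $\ell$ has distance $j$ from $\mathcal T$, where $2^j>\sqrt q$. Then any two atoms in the same cell of $\D_\ell$ are within $2^{1-j-\ell}$ of each other. So all atoms of $\D_\ell(g)$ lie in one cell of $\D_{\ell+1}$, unless $g$ is within $2^{1-j-\ell}$ of the boundary of $\D_{\ell+1}(g)$. This has probability $O(2^{-j})$, and so $H_{\ell+1}(g)-H_\ell(g)\lesssim2^{-j}$. The scales at distance more than $(D+1)w$ from $\mathcal T$ therefore contribute $O(1)$ in total. Let $\mathcal A$ index the windows containing the other scales $\ell\ge a_0$, and apply Lemma~\ref{budget}.
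\end{proof}

Let $\psi$ be as in Lemma~\ref{spread} with $L=w^5$, independent of $g$ and $f$, and put $Y=g\psi fX$. The next lemma is the main step.

\begin{lma}\label{linear}
There is an integer $N\ge1$ such that, for all large $n$ and all $a\in\Z$,
\[
H_{a+w}(g)-H_a(g)\lesssim I\big(\D_{a+Nw}(g);Y\mid\D_a(g),\psi,f\big)+n^{-R}.
\]
\end{lma}
\begin{proof}
With $\kappa$ from Lemma~\ref{spread}, put $N_1=R+2+\lceil3/\kappa\rceil$ and $N=N_1+2R$.

\emph{Step 1: replacing cells by balls.} Let $\theta$ be the conditional law of $g$ given $\D_a(g)$. Put $r=2^{-a-(R+2)w}$ and
\[
Z(g)=\min\big\{w,\ -\log\theta\{g':\|g'-g\|\le r\}\big\},\qquad Z'=-\log\theta(\D_{a+w}(g)).
\]
Then $\E Z'=H_{a+w}(g)-H_a(g)$. A cell of $\D_a$ has $2^{qw}$ subcells, so $\Pp(Z'>qw+t)\le2^{-t}$. Truncating $Z'$ at $(q+R)w$ thus changes its mean by $O(n^{-R})$. Outside an event of probability $O(n^{-R-1})$, the ball of radius $r$ about $g$ lies in $\D_{a+w}(g)$, and then the truncated variable is at most $(q+R)Z(g)$. Hence
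\[
H_{a+w}(g)-H_a(g)\lesssim\E Z(g)+n^{-R}.
\]
Fix the grid in $\R^q$ and a cell of $\D_a$. From now on $g$ has law $\theta$, and $z=\int Z\,d\theta$. It suffices to prove that
\begin{equation}\label{goal}
z\lesssim I(\D_{a+Nw}(g);Y\mid\psi,f)+n^{-R},
\end{equation}
and we may assume that $z\ge n^{-R}$.

\emph{Step 2: linearisation.} The ratio $c_\psi$ takes at most $(2L+1)^{|\supp\nu|}=o(n)$ values. So, with probability $1-o(1)$, it takes a value $c\le2^{-Nw}$ for which $\Pp(c_\psi=c)\ge1/n$. As information is non-negative, it is enough to prove \eqref{goal} conditionally on each such value.

Fix $g_0\in\supp\theta$. Choose $j\in\Z$ with $2^{-j}\asymp2^{-a}/(c\,c_{g_0})$, and put
\[
M_g=A_{g_0}^{-1}(g-g_0),\qquad V=A_\psi^{-1}M_g(\psi(0)),\qquad b=j+N_1w.
\]
Then $\|M_g\|\lesssim c2^{-j}$ and $|V|\lesssim2^{-j}$. Since $|\psi fX-\psi(0)|\lesssim c$, we have
\[
Y':=(g_0\psi f)^{-1}Y=X+BA_\psi^{-1}M_g(\psi fX)=X+BV+O(2^{-j-Nw}).
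\]
Moreover, $\psi$ and $\D_{a+Nw}(g)$ determine $V$ to within $O(2^{-j-Nw})$. For fixed $\psi$ and $f$, two applications of (E2) give
\begin{align*}
I(\D_{a+Nw}(g);Y)&\ge H(\D_b(Y'))-H(\D_b(Y')\mid\D_{a+Nw}(g))\\
&\ge H_b(X+BV)-H_b(X)-O(n^{-R}).
\end{align*}
It remains to show that $\E_\psi J_b(V)\gtrsim z$, where $J_b(V)$ is computed with $\psi$ held fixed.

\emph{Step 3: adding copies.} Let $k=\lceil w/z\rceil$, so that $k\le2w/z\le2wn^R$. Take independent copies $(g_i,\psi_i)$ of $(g,\psi)$ for $1\le i\le k$, under the present conditioning. Let $V_i$ be the corresponding vectors and put $V^*=\sum_iV_i$. Entropies and pair masses of $V^*$ are computed with the $\psi_i$ held fixed. Let $V^{**}$ be formed from the same $\psi_i$ and fresh copies $g_i'$.

Fix all the $g_i$ and $g_i'$, and suppose that $\|g_i-g_i'\|>r$ for some $i$. Then
\[
V^*-V^{**}=O_{\psi_i}^{-1}\,c^{-1}(M_{g_i}-M_{g_i'})(\psi_i(0))+(\text{terms independent of }\psi_i),
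\]
and $c^{-1}\|M_{g_i}-M_{g_i'}\|\gtrsim2^{-j-(R+2)w}$. Apply Lemma~\ref{spread} with $\delta\asymp2^{-(N_1-R-2)w}$. Conditioning on $c_{\psi_i}=c$ costs a factor of at most $n$. So the probability, over the $\psi$'s, that $|V^*-V^{**}|\le\sqrt d\,2^{-b}$ is at most $n\delta^\kappa\le2^{-w}$.

Given the $g_i$, the probability that there is no such index $i$ is at most $2^{-\sum_iZ(g_i)}$. By (E4) and Jensen's inequality,
\begin{align*}
\E H_b(V^*)&\ge\E\Big[-\log\big(2^{-\sum_iZ(g_i)}+2^{-w}\big)\Big]\ge\E\min\Big\{w,\sum_iZ(g_i)\Big\}-1\\
&\ge w\big(1-(1-z/w)^k\big)-1\ \ge\ w/2.
\end{align*}
Here we used $\min\{1,\sum x_i\}\ge1-\prod(1-x_i)$ for $x_i\in[0,1]$.

Since $|V^*|\lesssim k2^{-j}$, only $O(w)$ scales $\ell\le b$ can have $p_\ell(V^*)>0$. For $\eta\in(0,1)$ we have $\phi(p)\le p\log(K_0/\eta)+\phi(\eta)$. Taking $\eta$ to be a small constant, Lemma~\ref{pairlemma} gives $\E\sum_{\ell\le b}p_\ell(V^*)\gtrsim w$. Subadditivity and Lemma~\ref{gain} now yield
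\[
k\,\E_\psi J_b(V)\ge\E J_b(V^*)\gtrsim w.
\]
Thus $\E_\psi J_b(V)\gtrsim w/k\ge z/2$, as required.
\end{proof}

To finish, sum Lemma~\ref{linear} over $a\in\mathcal A$, and split $\mathcal A$ into its at most $N$ classes modulo $Nw$. By the chain rule, the information terms in each class add up to at most $I(g;Y\mid\D_{a_0}(g),\psi,f)$. This is $o(n)$, by Lemma~\ref{budget} with $\sigma=\psi f$. Lemma~\ref{windows} then gives $\Delta n\le o(n)$. This contradiction proves Theorem~\ref{thmmeasure}.\qed

\section{Random walks with almost maximal entropy}\label{growth}

We now prove Theorem~\ref{thmgrowth}. It is easy to find one long random word whose map has nearly maximal entropy. The difficulty is that multiplying independent copies may create many new exact overlaps. We follow each long word by a shorter random \emph{marker}. If a long product has two factorisations with the same marker, we show that the discrepancy between their first words typically has small arithmetic height all along the marker. For most markers this forces the discrepancy to be trivial.

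Using all absolute values of a field to separate words goes back to Garsia \cite{Ga}; see \cite{BV,BS} for its role in random walk entropy. Our heights on finitely generated fields are an elementary variant of Moriwaki's \cite{Mo}. Inserting elements of a finite set to prevent cancellation is an idea of Abels, Margulis and Soifer \cite{AMS}. For discrete groups in negative curvature, an analogue of Theorem~\ref{thmgrowth} is \cite[Theorem 4.11]{PPS}.

\subsection{Absolute values and matrices}

In this section a similarity $g$ is the matrix $\left(\begin{smallmatrix}A_g&g(0)\\0&1\end{smallmatrix}\right)$. Let $\Gamma$ be the group generated by $\Sg$. The Zariski closure $\Lg$ of $\Sg$ in $GL_{d+1}(\mathbb C)$ is a group. Let $\Lg^0$ be its identity component, and put $\Sg^0=\Sg\cap\Lg^0$ and $\Gamma^0=\Gamma\cap\Lg^0$. Then $\Sg$ meets each of the finitely many components of $\Lg$, and $\Sg^0$ is Zariski dense in the irreducible variety $\Lg^0$. Any word can be completed to an element of $\Sg^0$ by appending a word of bounded length. Hence
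\begin{equation}\label{constants}
\text{each constant map with value in $F_\emptyset$ is a limit of elements of $\Sg^0$.}
\end{equation}

For $1\le k\le d+1$, fix a basis of $\bigwedge^k\mathbb C^{d+1}$ in which $\Lg^0$ is block triangular with irreducible diagonal blocks. We call these blocks $\pi$ the \emph{factors} of $\bigwedge^k$. Let $\mathcal R\subset\mathbb C$ be the ring generated by the entries of the $S_i$, of the change of basis matrices, and of all their inverses. Let $\K$ be its field of fractions.

\begin{lma}\label{places}
There is a finite measure space $\Omega$ of absolute values $|\cdot|_v$ on $\K$, each non-archimedean or induced by an embedding in $\mathbb C$, with the following properties.
\begin{itemize}
\item[(i)] $\sup_v|x|_v<\infty$ for each $x\in\mathcal R$.
\item[(ii)] $\int\log|x|_v\,dv\ge0$ for each non-zero $x\in\mathcal R$.
\item[(iii)] Given a finite subset of $\mathcal R$ and $\eta>0$, a set of $v$ of positive measure is induced by embeddings which move each element of that subset by less than $\eta$.
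\end{itemize}
\end{lma}
\begin{proof}
By Noether normalisation, there are an integer $N\ge1$ and algebraically independent $z=(z_1,\dots,z_l)$ in $\mathcal R$ such that every element of $\mathcal R$ is integral over $\Z[1/N][z]$. Let $\mathbb D$ be an open disc about $0$, of radius at least $2$, containing all the $z_i$. Give $\mathbb D^l$ normalised Lebesgue measure. For each $\zeta\in\mathbb D^l$ with algebraically independent coordinates, take all embeddings of $\K$ in $\mathbb C$ sending $z$ to $\zeta$, with counting measure. This is the archimedean part of $\Omega$.

For each prime $p\mid N$, give $\mathbb Q(z)$ the Gauss norm, which on polynomials is the largest $p$-adic norm of a coefficient. Add one point of mass $1$ for each $\mathbb Q(z)$-embedding of $\K$ in an algebraic closure of the completion.

Property (i) follows from integrality. For (ii), the norm of $x$ down to $\mathbb Q(z)$ is a non-zero polynomial $P\in\Z[1/N][z]$. Let $y$ be its lexicographically leading coefficient. Jensen's formula gives $\int_{\mathbb D}\log|\zeta-\zeta_0|\ge\int_{\mathbb D}\log|\zeta|\ge0$ for all $\zeta_0\in\mathbb C$. Applying this one variable at a time, we get $\int_{\mathbb D^l}\log|P|\ge\log|y|$. Therefore
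\[
\int\log|x|_v\,dv\ge\log|y|+\sum_{p\mid N}\log|y|_p\ge0.
\]
Finally, a primitive element of $\K$ over $\mathbb Q(z)$ is a simple root of its minimal polynomial. This root continues holomorphically to $\zeta$ near $z$, which gives (iii).
\end{proof}

At archimedean $v$ we use Euclidean norms on vectors and exterior powers, and otherwise maximum norms. Matrices carry the operator norm. For a matrix or scalar $M$ over $\K$ define
\[
\hgt(M)=\int\log^+\|M\|_v\,dv.
\]
If $M\ne0$ has entries in $\mathcal R$, then (ii), applied to a non-zero entry, gives
\begin{equation}\label{liouville}
\int\log^+\big(1/\|M\|_v\big)\,dv\le\hgt(M).
\end{equation}
By (iii) there are $\kappa>0$ and $\Omega_0\subset\Omega$ of positive measure such that
\begin{equation}\label{contract}
\|A_{S_i}\|_v\le2^{-\kappa}\qquad(i\in\mathcal I,\ v\in\Omega_0).
\end{equation}

Suppressing $v$, for $P,Q\in GL_{d+1}(\K)$ write $\beta_k(P)=\log\|\bigwedge^kP\|_v$ and
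\[
\partial(P,Q)=\sum_{k=1}^{d+1}\big(\beta_k(P)+\beta_k(Q)-\beta_k(PQ)\big).
\]
Every summand is non-negative. The next lemma says that a factorisation with little cancellation is almost determined by the singular values of its first factor.

\begin{lma}\label{shadow}
If $PQ=\tilde P\tilde Q$, then, uniformly in $v$,
\[
\log^+\|P^{-1}\tilde P\|_v\lesssim1+\partial(P,Q)+\partial(\tilde P,\tilde Q)+\sum_k|\beta_k(P)-\beta_k(\tilde P)|.
\]
\end{lma}
\begin{proof}
At archimedean $v$ we work over $\mathbb C$. By the singular value decomposition or the Smith normal form, an invertible matrix becomes diagonal after multiplication by isometries on both sides. The diagonal entries have absolute values $s_1\ge\dots\ge s_{d+1}$, and $\beta_k=\log(s_1\cdots s_k)$. We may thus assume that $PQ$ is diagonal and ordered in this way.

Let $x_1,\dots,x_{d+1}$ be the rows of $P=(PQ)Q^{-1}$, and write $\partial=\partial(P,Q)$. Then
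\[
\|x_1\wedge\dots\wedge x_k\|\le\prod_{j\le k}s_j(P),\qquad
\|x_k\wedge\dots\wedge x_{d+1}\|\le\prod_{j\ge k}\frac{s_j(PQ)}{s_j(Q)}\le2^\partial\prod_{j\ge k}s_j(P),
\]
where the last step uses the multiplicativity of the determinant. The product of the two left sides is at least $\|x_k\|\,|\det P|$. To see this, move $x_k$ to a coordinate axis by an isometry, and use Hadamard's inequality in the remaining coordinates. Hence $\|x_k\|\le2^\partial s_k(P)$.

We can therefore write $P=DU$, where $D$ is diagonal with $|D_{kk}|=s_k(P)$, the entries of $U$ have absolute value at most $2^\partial$, and $|\det U|=1$. Similarly $\tilde P=\tilde D\tilde U$. The claim follows from $P^{-1}\tilde P=U^{-1}D^{-1}\tilde D\tilde U$ and Cramer's rule.
\end{proof}

\subsection{Long words and connectors}

\begin{lma}\label{words}
There are $\chi_0>0$ and random elements $\gamma_n\in\Sg^0$, given by words of length between $n$ and $n+O(1)$, such that
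\[
H(\gamma_n)\ge s^*\chi_0n-O(1),\qquad\E[-\log c_{\gamma_n}]=\chi_0n+O(1).
\]
For every $v$, the variables $\beta_k(\gamma_n)/n$ and $\log\|\pi(\gamma_n)\|_v/n$ converge in $L^1$ to constants $\lambda_k(v)$ and $\lambda_\pi(v)$. Moreover, $\lambda_k(v)$ is the maximum of $\lambda_\pi(v)$ over the factors $\pi$ of $\bigwedge^k$.
\end{lma}
\begin{proof}
Order words by length and then lexicographically, and let $\mathcal L$ consist of the first word representing each element of $\Sg$. Subwords of words in $\mathcal L$ are in $\mathcal L$. Write $S_w$ and $c_w$ for the map and ratio of a word $w$. The function
\[
t\mapsto\limsup_{n\to\infty}\frac1n\log\sum_{w\in\mathcal L,\,|w|=n}c_w^t
\]
is continuous and is non-negative for $t<s^*$, hence also at $s^*$. Apply the usual proof of the variational principle \cite[Theorem 9.10]{Wa} to the probability measures on $\mathcal L\cap\mathcal I^n$ with weights proportional to $c_w^{s^*}$, and pass to an ergodic component. This gives an ergodic process $\omega\in\mathcal I^{\mathbb N}$, all of whose subwords lie in $\mathcal L$, with entropy at least $s^*\chi_0$, where $\chi_0=\E[-\log c_{\omega_1}]$. Distinct words of $\mathcal L$ give distinct maps, so $H(S_{\omega|n})\ge s^*\chi_0n$.

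Lift the process to an ergodic invariant measure for its skew product with the finite group $\Lg/\Lg^0$. We obtain classes $x_0,x_1,\dots$ with $x_n=x_0S_{\omega|n}$. Choose a representative $e(x)\in\Sg$ of each class $x$, and put
\[
\gamma_n=e(x_0)\,S_{\omega|n}\,e(x_n^{-1})\in\Sg^0.
\]
The estimates for the length, entropy and ratio are immediate.

Up to a right factor from a finite subset of $\Gamma^0$, the matrix $\gamma_n$ is the product of the first $n$ terms of the stationary ergodic sequence $e(x_{j-1})S_{\omega_j}e(x_j)^{-1}\in\Gamma^0$. Kingman's theorem gives the limits. The last claim is the standard fact that a block triangular cocycle has the top exponent of one of its diagonal blocks \cite{FK}. It holds for any absolute value, for the following reason. Birkhoff's theorem, applied to long stretches, bounds the log-norm of a diagonal block over any time interval in $[0,n]$ by its exponent times the length of the interval, plus $o(n)$. With two blocks, the off-diagonal block is a sum of $n$ terms, each made of two such products and one bounded factor. The general case follows by induction.
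\end{proof}

By Lemma~\ref{places}(i), the variables converging in Lemma~\ref{words} are bounded uniformly in $v$ and $n$. So the convergence persists after integration over $\Omega$.

\begin{lma}\label{connectors}
For each $\eps>0$ there are a finitely supported random element $u\in\Sg^0$ and a measurable function $v\mapsto\eta_v\in(0,1]$ with the following properties.
\begin{itemize}
\item[(i)] The values of $u$ have the same linear span as $\Lg^0$.
\item[(ii)] For each $v$, each factor $\pi$ and all square matrices $P,Q$ over $\K$ of the same size as $\pi$,
\[
\Pp\big(\|P\pi(u)Q\|_v<\eta_v\|P\|_v\|Q\|_v\big)\le\eps.
\]
\item[(iii)] For each $v$, each $(d+1)\times(d+1)$ matrix $M$ over $\K$ and each $y\in\K^d\times\{1\}$,
\[
\Pp\big(\|Muy\|_v<\eta_v\|M\|_v\big)\le\eps.
\]
\end{itemize}
\end{lma}
\begin{proof}
Let $\rho$ range over the factors and the defining representation of $\Lg^0$. Let $\mathcal B_\rho$ be the linear span of $\rho(\Lg^0)$, and put $D=\max_\rho\dim\mathcal B_\rho$. Choose $u_1,u_2,\ldots\in\Sg^0$ successively, so that each $\rho(u_j)$ avoids every proper subspace of $\mathcal B_\rho$ spanned by earlier terms. Each step excludes finitely many proper subvarieties of $\Lg^0$, so the choice is possible. Any $D$ of the $\rho(u_j)$ then span $\mathcal B_\rho$. Let $u=u_j$ with $j$ uniform in $\{1,\dots,J\}$, where $J\ge\max\{D,D/\eps\}$. This gives (i).

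By Burnside's theorem, $\mathcal B_\pi$ is the full matrix algebra. So each matrix unit $E_{ab}$ is a linear combination of any $D$ of the $\pi(u_j)$, with coefficients in $\K$. Some $E_{ab}$ satisfies $\|PE_{ab}Q\|_v\gtrsim\|P\|_v\|Q\|_v$. Choose $\eta_v$ small in terms of the absolute values of the finitely many coefficients. Then fewer than $D$ indices $j\le J$ can satisfy the inequality in (ii).

Since $F_\emptyset$ spans $\R^d$, \eqref{constants} shows that the linear span of $\Lg^0$ contains every $E_{a,d+1}$. The vector $ME_{a,d+1}y$ is the $a$th column of $M$, so the same argument proves (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thmgrowth}}

Choose $\delta>0$ small, then $\eps>0$ with $\sqrt\eps/\delta$ small, then $u$ from Lemma~\ref{connectors}, and finally $n$ large. Implied constants are independent of these choices. Put $r=d(d+1)$. Take, all independently, a copy $\gamma^{(0)}$ of $\gamma_n$, copies $\gamma^{(1)},\dots,\gamma^{(r)}$ of $\gamma_{\lfloor\delta n\rfloor}$, and copies $u^{(1)},\dots,u^{(r+1)}$ of $u$. Let $\sigma$ be the identity if $G$ is infinite. If $G$ is finite, let $\sigma$ be an independent uniform choice among the identity and the $S_i$. Define
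\[
\psi_0=\mathrm{id},\qquad\psi_i=\psi_{i-1}u^{(i)}\gamma^{(i)}\quad(1\le i\le r),\qquad W=\gamma^{(0)}\psi_r\,u^{(r+1)}\sigma.
\]
Let $\nu$ be the law of $W$. The marker is $\Psi=(\psi_1,\dots,\psi_r)$. We have
\begin{equation}\label{cost}
\chi_\nu=\chi_0n+O(\delta n),\qquad H(\Psi)=O(\delta n).
\end{equation}

\emph{Step 1: invariant subspaces.} By Lemma~\ref{connectors}(i), the linear span of $\supp\nu$ contains $\Lg^0$. Identify a linear subspace $E\subset\R^d$ with $E\times\{0\}$, and an affine subspace $E$ with the linear span of $E\times\{1\}$. In either case we see that invariance under $\supp\nu$ implies invariance under $\Gamma^0$. An invariant affine subspace therefore contains $F_\emptyset$, by \eqref{constants}, so $\nu$ is non-degenerate. As $\Gamma^0$ has finite index in $\Gamma$, an invariant linear subspace is $G^0$-invariant. If $G$ is finite, the factor $\sigma$ makes it $G$-invariant. Thus $m_\nu\ge m$.

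\emph{Step 2: there is little cancellation.} Let $W_1=W,W_2,\dots$ be independent copies of $W$, each written out as above. Let $\Pi$ be the product of a fixed run of consecutive terms in the resulting string. Suppose that the run contains $p$ of the $\gamma$'s, whose indices ($n$ or $\lfloor\delta n\rfloor$) add up to $\ell$. We claim that
\begin{equation}\label{straight}
\int\E\,|\beta_k(\Pi)-\ell\lambda_k(v)|\,dv\lesssim(p+1)\eps n.
\end{equation}
For the positive part of the difference, this follows from the subadditivity of $\beta_k$ and Lemma~\ref{words}. It remains to bound $\E\beta_k(\Pi)$ from below. For each $v$ choose a factor $\pi$ of $\bigwedge^k$ with $\lambda_\pi(v)=\lambda_k(v)$.

Suppose that $G$ is infinite. Then $\Pi\in\Sg^0$ and $\beta_k(\Pi)\ge\log\|\pi(\Pi)\|_v-O(1)$. Remove the terms $\gamma u$ from the left one at a time, and write $Q$ for what remains. At each stage the loss
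\[
\log\|\pi(\gamma)\|_v+\log\|\pi(Q)\|_v-\log\|\pi(\gamma uQ)\|_v
\]
is at most $O(n)$, because $\pi(\gamma)$ and $\pi(\gamma u)^{-1}$ have norm $2^{O(n)}$. By Lemma~\ref{connectors}(ii), its expectation is at most $O(\eps n)+\min\{O(n),\log(1/\eta_v)\}$. By dominated convergence, this integrates to $O(\eps n)$ for large $n$. A connector at either end of the run costs $o(n)$. Lemma~\ref{words} now gives \eqref{straight}.

Suppose instead that $G$ is finite. Then the elements of $\Lg^0$ have scalar linear parts. So on $\Gamma^0$ we have $\|\pi(g)\|_v=|\det A_g|_v^{i/d}$ for some $i\in\{k-1,k\}$ with $i\le d$. For every $g\in\Gamma$, the matrix $\bigwedge^iA_g$ is a diagonal block of $\bigwedge^kg$, and hence $\beta_k(g)\ge\frac id\log|\det A_g|_v$. The right side is additive under products, and \eqref{straight} again follows.

Put $\Lambda=(n+r\lfloor\delta n\rfloor)\sum_k\int\lambda_k\,dv$ and $\Lambda_j=\sum_k\int\E\beta_k(W_1\cdots W_j)\,dv$. By \eqref{straight}, $\Lambda_j=j\Lambda+O(j\eps n)$. Hence $\Lambda_{j+1}-\Lambda_j\ge\Lambda-O(\eps n)$ for infinitely many $j$. Fix such a $j$, and for $0\le i\le r$ write
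\[
Z=W_1\cdots W_{j+1}=P_iQ_i,\qquad P_i=\gamma^{(0)}\psi_i.
\]
Since $Q_i=(P_i^{-1}W_1)W_2\cdots W_{j+1}$, subadditivity and \eqref{straight} give
\begin{equation}\label{defect}
\int\E\,\partial(P_i,Q_i)\,dv\le\Lambda+O(\eps n)+\Lambda_j-\Lambda_{j+1}\lesssim\eps n.
\end{equation}

\emph{Step 3: competing factorisations differ by a small height.} Resample all the variables, conditionally independently given $(Z,\Psi)$, and mark the new ones with tildes. They have the same joint law as the old ones, and $P_iQ_i=\tilde P_i\tilde Q_i$. Put
\[
M_*=(\gamma^{(0)})^{-1}\tilde\gamma^{(0)}-1,\qquad\text{so that}\qquad\psi_i^{-1}M_*\psi_i=P_i^{-1}\tilde P_i-1.
\]
Lemma~\ref{shadow}, \eqref{straight} and \eqref{defect} show that $\E\hgt(\psi_i^{-1}M_*\psi_i)\lesssim\eps n$ for $0\le i\le r$.

Let $\mathcal M_i$ be the set of $(d+1)\times(d+1)$ matrices $M$ over $\mathcal R$, with last row zero, such that
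\[
\hgt(\psi_l^{-1}M\psi_l)\le\sqrt\eps\,n\qquad(0\le l\le i).
\]
By Markov's inequality,
\begin{equation}\label{small}
\Pp(M_*\notin\mathcal M_r)\lesssim\sqrt\eps.
\end{equation}

\emph{Step 4: most markers admit no such difference.} Let $E_i$ be the $\K$-span of $\mathcal M_i$. These spaces decrease, and $\dim E_0\le r$. Condition on $\psi_0,\dots,\psi_i$, where $i<r$, and suppose that $E_i\ne0$. We show that $E_{i+1}\ne E_i$ with probability at least $1-2\eps$.

Fix a non-zero $M\in\mathcal M_i$ and put $M'=\psi_i^{-1}M\psi_i$. Condition also on $\gamma=\gamma^{(i+1)}$, let $y$ be its last column, and write $u=u^{(i+1)}$. Choose $\eta>0$, independent of $n$, such that $\eta_v\ge\eta$ on three quarters of $\Omega_0$ by measure. By Lemma~\ref{connectors}(iii), Fubini's theorem and Markov's inequality, with probability at least $1-2\eps$ we have $\|M'uy\|_v\ge\eta\|M'\|_v$ on at least a quarter of $\Omega_0$.

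The last column of $\psi_{i+1}^{-1}M\psi_{i+1}$ is $(u\gamma)^{-1}M'uy$. The vector $M'uy$ has last coordinate zero, so $(u\gamma)^{-1}$ acts on it as $A_{u\gamma}^{-1}$. By \eqref{contract}, this expands by at least $2^{\kappa\lfloor\delta n\rfloor}$ when $v\in\Omega_0$. Integrate over the good part of $\Omega_0$ and apply \eqref{liouville} to $M'$. We obtain
\begin{equation}\label{large}
\hgt(\psi_{i+1}^{-1}M\psi_{i+1})\ge\tfrac14|\Omega_0|\big(\kappa\lfloor\delta n\rfloor+\log\eta\big)-\sqrt\eps\,n\gtrsim\delta n.
\end{equation}

Suppose, on the other hand, that $E_{i+1}=E_i$. Expand $M$ in a basis $M_1,M_2,\dots$ of $E_{i+1}$ chosen from $\mathcal M_{i+1}$. Cramer's rule gives $b_0M=\sum_{l\ge1}b_lM_l$ with $b_0\ne0$, where the $b_l\in\mathcal R$ are determinants of size at most $r$ in the entries of $M,M_1,M_2,\dots$. Each $b_l$ has height $O(\sqrt\eps\,n)$, and by \eqref{liouville} so does $1/b_0$. Conjugating the relation by $\psi_{i+1}$ gives
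\[
\hgt(\psi_{i+1}^{-1}M\psi_{i+1})\lesssim\sqrt\eps\,n.
\]
This is incompatible with \eqref{large}, since $\sqrt\eps/\delta$ is small. The claim follows, and hence $E_r=0$ with probability at least $1-2r\eps$.

\emph{Step 5: entropy.} By Step 4 and \eqref{small}, we have $\Pp(\gamma^{(0)}\ne\tilde\gamma^{(0)})\lesssim\sqrt\eps$. The variable $\gamma^{(0)}$ takes $2^{O(n)}$ values. Conditional independence and Fano's inequality therefore give
\[
H(\gamma^{(0)}\mid Z,\Psi)\le H(\gamma^{(0)}\mid\tilde\gamma^{(0)})\lesssim\sqrt\eps\,n.
\]
By data processing, Lemma~\ref{words} and \eqref{cost},
\[
I(W_1;Z)\ge I(\gamma^{(0)};Z)\ge H(\gamma^{(0)})-H(\Psi)-O(\sqrt\eps\,n)\ge(s^*\chi_0-O(\delta))n.
\]
Finally, $I(W_1;Z)=H(\nu^{*(j+1)})-H(\nu^{*j})$, and these increments decrease to $h_\nu$ \cite{KV}. Since $j$ can be arbitrarily large, \eqref{cost} yields
\[
\frac{h_\nu}{\chi_\nu}\ge\frac{s^*\chi_0-O(\delta)}{\chi_0+O(\delta)}.
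\]
This exceeds $t$ when $\delta$ is small enough.\qed

\section{The remaining irreducible case}\label{last}

Corollary~\ref{irred} shows that, when $d$ is prime, every counterexample to \eqref{expected} has one of the two features found in \cite{BFM}: a proper non-zero subspace invariant under the linear parts, or a common fixed point. For composite $d$ we have not proved this in one case, namely when there are exact overlaps and $G$ is infinite and irreducible while $G^0$ is reducible. Theorem~\ref{thmmeasure} still applies there. However, the walk constructed in Section~\ref{growth} lives on $\Sg^0$, whose linear parts may be reducible. So we obtain only $\dim F_\emptyset\ge\min\{m,s^*\}$, where $m\ge2$ is a proper divisor of $d$.

\begin{ques}
Let $d$ be composite. If $G$ is irreducible and $F_\emptyset$ is not a point, must $\dim F_\emptyset=\min\{d,s^*\}$?
\end{ques}

\end{document}
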